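\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\A}{\mathbb A}
\newcommand{\m}{\mathfrak m}
\newcommand{\M}{\mathfrak M}
\newcommand{\q}{\mathfrak q}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\title{Equimultiplicity and characteristic polynomials.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics subject classification.} 14E15, 13H15.}
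\keywords{Multiplicity, finite covers, blow ups, resolution of singularities.}

\begin{document}

\begin{abstract}
Villamayor proved that, over a perfect field, the points of highest multiplicity of a variety are described \'etale locally by hypersurfaces, in a way that is stable under blow ups. He deduced resolution of singularities by equimultiple centers in characteristic zero. We give a shorter proof. It compares the multiplicity with the order of a characteristic polynomial, and uses neither Rees's theorem nor the integral closure of ideals.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an equidimensional scheme of finite type over a perfect field $k$. We write $\mult_X(x)$ for the multiplicity of $\calo_{X,x}$, and $F_n(X)$ for the set of {\em $n$-fold points}, those of multiplicity $n$. For a hypersurface $H$ in a smooth scheme, the multiplicity is the order of an equation, so the set $\Sing(H,n)$ of points of multiplicity at least $n$ is easy to follow under blow ups. The main theorem of \cite{V14} reduces the general case to this one.

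\begin{theorem}[Villamayor]\label{thA}
Let $\xi\in X$ be a point of multiplicity $n$. After replacing $X$ by an \'etale neighborhood of $\xi$, there are a closed immersion of $X$ in a smooth scheme $W$, and hypersurfaces $H_1,\dots,H_r\subset W$, with the following property. Consider any sequence
$$W=W_0\longleftarrow W_1\longleftarrow\dots\longleftarrow W_m,\qquad m\geq0,$$
where $W_j\leftarrow W_{j+1}$ is either the blow up at a smooth center included in $F_n(X_j)$, or a smooth morphism. Here $X_j$ and $H_i^{(j)}$ are obtained from $X$ and $H_i$ by taking strict transforms in the first case, and pull-backs in the second. Then $X_m$ has multiplicity at most $n$ at every point, and
\begin{equation}\label{pres}
F_n(X_m)=\bigcap_{1\leq i\leq r}\Sing(H_i^{(m)},n).
\end{equation}
\end{theorem}

Such hypersurfaces are called a {\em local presentation} of the multiplicity. As (\ref{pres}) holds at each step, the centers allowed for $X$ are exactly those allowed for the Rees algebra generated in degree $n$ by the equations of the $H_i$. The smooth morphisms needed in \cite{V14} are open restrictions and products with affine spaces.

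Local presentations of the Hilbert-Samuel function go back to Hironaka \cite{H77}, and lead to resolution by normally flat centers. Those of the multiplicity led Villamayor to the next theorem, which answers a question in \cite[p.~134]{H64}. A {\em variety} will be a reduced, separated, equidimensional scheme of finite type over a field. When comparing sequences of blow ups we always omit the empty centers.

\begin{theorem}[Villamayor]\label{thB}
To each variety $X$ over a field of characteristic zero one can assign a sequence $X\leftarrow X_1\leftarrow\dots\leftarrow X_m$ of blow ups at smooth equimultiple centers, so that:
\begin{enumerate}
\item $X_m$ is smooth, and $X_m\to X$ is an isomorphism over $X\setminus\Sing X$;
\item the preimage of $\Sing X$ is the support of a divisor with simple normal crossings;
\item the assignment commutes with smooth morphisms of varieties, and with isomorphisms of schemes, whether or not these respect the ground fields.
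\end{enumerate}
\end{theorem}

We keep the geometric frame of \cite{V14}. Locally, $X=\Spec(B)$ is finite of degree $n$ over a smooth scheme $\Spec(S)$, and each generator $\theta_i$ of the $S$-algebra $B$ contributes one monic equation. What changes is the link between these equations and the multiplicity.

In \cite{V14} the link is made through the integral closure of ideals. The $n$-fold points are characterized by Zariski's projection formula and by Rees's theorem \cite{Rees}, which requires control of the completions of the local rings. The minimal polynomials of the $\theta_i$ are then analyzed factor by factor, and centers and blow ups are treated by the theory of reductions. The later accounts \cite{V15} and \cite{ABV} also start from Rees's theorem, and use its extension by B\"oger.

Here we take the characteristic polynomial $f_i$ of $\theta_i$, and argue as follows.

\smallskip
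{\bf 1)} The ring $S[T_i]/\langle f_i\rangle$ and the $S[T_i]$-module $B$ have the same lengths at generic points. Counting lengths gives
$$\mult_X(x)\leq\ord_x f_i\leq n.$$
So the $f_i$ have order $n$ at every $n$-fold point. This is the implication for which Rees's theorem was used. The converse is elementary.

\smallskip
{\bf 2)} If $I$ is the ideal of a regular center of $n$-fold points, then $f_i\in I^n$ by {\bf 1)}. All we need about the center and its blow up is read from this relation, in a polynomial ring over $S$.

\smallskip
The only theorem on multiplicities that we use is the associativity formula (\ref{assoc}). Upper semi-continuity, the inequality of Dade and Orbanz for blow ups (\cite{D}, \cite{O}), and Nagata's criterion of multiplicity one \cite{N} are obtained, in our setting, as consequences.

The projection, the use of one equation for each generator, and the statement and charts of Theorem \ref{blow} are due to Villamayor. The first inequality in {\bf 1)} is an instance of the classical projection formula, and is close to the lemma on towers of domains that ends Section 4 of \cite{V14}. Characteristic polynomials over a regular subring were used by Hickel to compute the asymptotic Samuel function \cite{Hi}. Our observation is that {\bf 1)} and {\bf 2)} suffice for the whole proof.

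Sections \ref{s2} to \ref{s4} concern finite covers of an arbitrary regular noetherian scheme; excellence is not required. Theorem \ref{thA} is proved in Section \ref{s5}. In Section \ref{s6} we deduce Theorem \ref{thB}, including the patching of the local constructions. There, as in \cite{V14}, we quote the resolution of marked ideals (basic objects), which concerns only orders of ideals on smooth schemes. The elimination algebras of \cite{V14} are replaced by the classical Tschirnhaus transformation.

\section{Finite covers. Algebraic preliminaries.}\label{s2}

We first recall the definition of the multiplicity, and fix the setting of the next two sections.

\begin{parrafo}
Let $(A,\mathfrak a)$ be a noetherian local ring of dimension $h$, and let $L$ be a finite $A$-module. Set
$$e_A(L)=\lim_{s\to\infty}\frac{h!}{s^h}\,\ell_A(L/\mathfrak a^sL),\qquad e(A)=e_A(A),$$
where $\ell$ denotes length. The associativity formula \cite[Theorem 14.7]{Mat} states that
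\begin{equation}\label{assoc}
e_A(L)=\sum_{\q}\ell_{A_\q}(L_\q)\,e(A/\q),
\end{equation}
where $\q$ runs over the primes with $\dim A/\q=h$.

If $A$ is regular, then $e(A)=1$, and $e(A/\langle f\rangle)$ is the order of $f$, for $0\neq f\in\mathfrak a$. Multiplicities are preserved by \'etale morphisms, and orders by smooth morphisms of regular schemes.
\end{parrafo}

\begin{parrafo}\label{setting}
Let $S$ be a regular domain with quotient field $K$. Let $B=S[\theta_1,\dots,\theta_r]$, $r\geq1$, be a non-zero finite $S$-algebra whose minimal primes all contract to zero in $S$. Set $n=\dim_K(B\otimes_SK)$. We allow nilpotents and embedded primes. By going-down, $\dim B_P=\dim S_{P\cap S}$ for every prime $P$ of $B$.

Sending $T_i$ to $\theta_i$ we get
$$X=\Spec(B)\ \subset\ W=\Spec(S[T_1,\dots,T_r])\ \stackrel{\pi}{\longrightarrow}\ V=\Spec(S),$$
and $\pi$ restricts to a finite surjective morphism $\delta:X\to V$. Let
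\begin{equation}\label{char}
f_i=T_i^n+a_{i1}T_i^{n-1}+\dots+a_{in}
\end{equation}
be the characteristic polynomial of multiplication by $\theta_i$ on $B\otimes_SK$. Its roots are integral over the normal ring $S$, so $a_{ij}\in S$. Let $H_i\subset W$ be the hypersurface defined by $f_i$. It is not affected by a {\em translation}, which replaces $T_i$ and $\theta_i$ by $T_i-\lambda_i$ and $\theta_i-\lambda_i$, with $\lambda_i\in S$.

By Cayley-Hamilton, $f_i(\theta_i)$ vanishes in $B\otimes_SK$. It therefore lies in every minimal prime of $B$, and $X\subset H_i$ as sets.
\end{parrafo}

\begin{definition}
The data in \ref{setting} form an {\em affine cover of degree $n$}. A {\em cover of degree $n$} consists of a regular noetherian scheme $V$, a morphism $\pi:W\to V$, and closed subschemes $X,H_1,\dots,H_r$ of $W$, which are of this form locally on $V$.
\end{definition}

A smooth base change $V'\to V$ turns a cover into a cover of the same degree.

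\begin{lemma}\label{sandwich}
In the setting of \ref{setting}, assume that $(S,\m)$ and $(B,P)$ are local with the same residue field, and that $P^{c+1}=\m P^c$ for some $c$. Then $e(B)=n$.
\end{lemma}

\begin{proof}
We have $P^{s+c}\subset\m^sB\subset P^s$ for all $s$, and lengths over $B$ and over $S$ agree. So $e(B)=e_S(B)$, which is $n$ by (\ref{assoc}).
\end{proof}

\section{Multiplicity and characteristic polynomials.}\label{s3}

The following proposition describes the $n$-fold points of a cover. It is the main step of the proof.

\begin{proposition}\label{key}
Fix a cover of degree $n$ and a point $x\in W$. Set $v=\pi(x)$.
\begin{enumerate}
\item $\ord_xf_i\leq n$ for every $i$.
\item If $x\in X$, then $\mult_X(x)\leq\ord_xf_i$ for every $i$.
\item If $\ord_xf_i=n$ for every $i$, then $x\in F_n(X)$. Moreover, $x$ is the only point of $X$ over $v$, and it has the same residue field as $v$.
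\end{enumerate}
In particular $\mult_X\leq n$, the set
$$F_n(X)=\bigcap_{1\leq i\leq r}\Sing(H_i,n)$$
is mapped injectively by $\delta$, and each of its points is as in (3).
\end{proposition}

\begin{proof}
Localize, so that $S=\calo_{V,v}$, with maximal ideal $\m$ and residue field $\kappa$.

(1) The order of $f_i$ at $x$ is at most that of its restriction $\overline f_i\in\kappa[T_i]$ to the fiber $\pi^{-1}(v)$. The latter is the exponent in $\overline f_i$ of the irreducible factor vanishing at $x$, or zero if there is none. So it is at most $n$, and equality forces
\begin{equation}\label{fiber}
\overline f_i=(T_i-\overline\lambda_i)^n,\quad\text{with $\overline\lambda_i\in\kappa$ and $T_i-\overline\lambda_i$ vanishing at $x$.}
\end{equation}

(2) Replace $B$ by its image in $B\otimes_SK$. This changes neither the prime ideals nor the localizations at minimal primes, so it preserves multiplicities by (\ref{assoc}). Now $f_i(\theta_i)=0$, and $B$ is a finite algebra over $A=S[T_i]/\langle f_i\rangle$. Let $P\subset B$ be the maximal ideal of $x$, and let $Q$ be its preimage in $A$.

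As $A$ is free over $S$, its minimal primes $\q$ correspond to the irreducible factors $g$ of $f_i$ in $K[T_i]$. The length of $A_\q$ is the exponent of $g$ in $f_i$. So is the length of the $A_\q$-module $B_\q$, because the characteristic polynomial is multiplicative along a composition series of the $K[T_i]$-module $B\otimes_SK$. By (\ref{assoc}),
$$e_{A_Q}(B_Q)=e(A_Q)=\ord_xf_i.$$
On the other hand $QB\subset P$, so $\ell_B(B/P^s)\leq\ell_A(B/Q^sB)$ for all $s$. Since $\dim B_P=\dim S=\dim A_Q$, we get $e(B_P)\leq e_{A_Q}(B_Q)$.

(3) By (\ref{fiber}), after a translation $\overline f_i=T_i^n$ for all $i$, and $x$ is the maximal ideal $\M=\langle\m,T_1,\dots,T_r\rangle$. Thus $x$ is rational over $\kappa$, and it is the only point of $\bigcap H_i$ over $v$. As $X\subset\bigcap H_i$ maps onto $V$, we see that $x\in X$ and that $B$ is local, with maximal ideal $P=\M B$.

The condition $f_i\in\M^n$ means that $a_{ij}\in\m^j$ for all $j$. Replacing $B$ as in (2),
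$$\theta_i^n=-\sum_{j=1}^na_{ij}\theta_i^{n-j}\in\m P^{n-1}.$$
Every monomial of degree $rn$ in $\theta_1,\dots,\theta_r$ is divisible by some $\theta_i^n$. Hence $P^{rn}=\m P^{rn-1}$, and $e(B)=n$ by Lemma \ref{sandwich}.
\end{proof}

\begin{remark}\label{closed}
If $V$ is smooth over a perfect field, the order of a function on $W$ is upper semi-continuous. So $F_n(X)$ is closed, and the finite morphism $\delta$ maps it homeomorphically onto a closed subset of $V$.
\end{remark}

\section{Finite covers and blow ups.}\label{s4}

We show now that covers reproduce themselves under blow ups. Proposition \ref{key} can then be applied at each step of a sequence.

\begin{theorem}\label{blow}
Fix a cover of degree $n$, and a regular closed subscheme $Y$ of $X$ included in $F_n(X)$.
\begin{enumerate}
\item $\delta$ maps $Y$ isomorphically onto a closed subscheme $\delta(Y)$ of $V$.
\item Let $W_1\to W$ and $V_1\to V$ be the blow ups at $Y$ and $\delta(Y)$, and let $X_1$, $H_i^{(1)}$ be the strict transforms. There is an open set $W_1^\circ\subset W_1$, containing $X_1$ and $\bigcap H_i^{(1)}$, on which $\pi$ lifts to a morphism $W_1^\circ\to V_1$. Together with $X_1$ and the $H_i^{(1)}\cap W_1^\circ$, it is a cover of degree $n$.
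\end{enumerate}
\end{theorem}

\begin{proof}
We work over an affine open set of $V$, as in \ref{setting}. Let $I\subset S[T_1,\dots,T_r]$ be the ideal of $Y$. By Proposition \ref{key}, each $f_i$ has order exactly $n$ at the generic points of $Y$. As $Y$ and $W$ are regular, the powers of $I$ are its symbolic powers. So
\begin{equation}\label{In}
f_i\in I^n.
\end{equation}

(1) Fix $y\in Y$, localize $S$ at $\delta(y)$, and translate so that $y$ is $\M=\langle\m,T_1,\dots,T_r\rangle$ and $\overline f_i=T_i^n$. We claim that $I$ spans
$$\M/(\langle\m\rangle+\M^2)=\kappa T_1\oplus\dots\oplus\kappa T_r.$$
Let $c\in\kappa^r$ be a common zero of the linear forms coming from $I$. The $S$-algebra homomorphism $S[T_1,\dots,T_r]\to\kappa[z]$, $T_i\mapsto c_iz$, sends $I$ into $\langle z^2\rangle$ and $f_i$ to $(c_iz)^n$. By (\ref{In}), $(c_iz)^n\in\langle z^{2n}\rangle$. Thus $c=0$, which proves the claim.

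It follows that $\calo_{Y,y}/\m\calo_{Y,y}=\kappa$. Since $y$ is the only point of $X$ over $\delta(y)$, the ring $\calo_{Y,y}$ is the stalk of $\delta_*\calo_Y$, and it is finite over $S$. By Nakayama's lemma, $\calo_V\to\delta_*\calo_Y$ is surjective.

(2) Return to the affine ring $S$, and let $J\subset S$ be the ideal of $\delta(Y)$. By (1), each $T_i$ is congruent modulo $I$ to an element of $S$. After a translation $I=\langle J,T_1,\dots,T_r\rangle$, and (\ref{In}) says that
$$a_{ij}\in J^j.$$

Let $W_1^\circ$ be the open set where the ideal of $\delta(Y)$ generates the ideal of the exceptional divisor. It maps to $V_1$ by the universal property of the blow up, and it is the union of the charts of $W_1$ given by the elements $0\neq t\in J$. In the chart given by $T_i$, the equation of $H_i^{(1)}$ is $1+\sum_ja_{ij}/T_i^j$. At a point where it vanishes, some $t/T_i$ with $t\in J$ must be a unit. Therefore, as sets,
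$$X_1\subset\bigcap H_i^{(1)}\subset W_1^\circ.$$

The charts of $V_1$ and $W_1$ given by $t$ are the spectra of $S'=S[J/t]$ and of the polynomial ring $S'[T'_1,\dots,T'_r]$, where $T_i'=T_i/t$. Here $H_i^{(1)}$ is defined by
\begin{equation}\label{transform}
f_i'=t^{-n}f_i=(T_i')^n+\frac{a_{i1}}{t}(T_i')^{n-1}+\dots+\frac{a_{in}}{t^n}\in S'[T_i'],
\end{equation}
and $X_1$ is the spectrum of $B'=S'[\theta_1/t,\dots,\theta_r/t]\subset B[1/t]$. Each $f_i'(\theta_i/t)$ is nilpotent, so $B'$ is finite over $S'$. The element $t$ is not a zero divisor in $B'$, and $B'[1/t]=B[1/t]$. So the minimal primes of $B'$ contract to zero in $S'$, and $B'\otimes_{S'}K=B\otimes_SK$. Finally, (\ref{transform}) is the characteristic polynomial of $\theta_i/t$ on this vector space.
\end{proof}

\begin{remark}
By iteration, a sequence of blow ups $X\leftarrow X_1\leftarrow\cdots$ at regular centers of $n$-fold points lies over a sequence $V\leftarrow V_1\leftarrow\cdots$ of blow ups at regular centers, with each $X_j\to V_j$ finite of degree $n$.

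Part (1) has a converse. If $Y\subset F_n(X)$ is integral and closed in $X$, then $Y\to\delta(Y)$ is finite and birational by Proposition \ref{key}. So it is an isomorphism when $\delta(Y)$ is regular.
\end{remark}

\begin{remark}\label{factors}
The monic irreducible factors $g$ of $f_i$ have coefficients in $S$, and $\ord_xg\leq\deg g$. Hence $\ord_xf_i=n$ if and only if $\ord_xg=\deg g$ for all of them. The exponents of the factors are therefore irrelevant. This has two consequences.

1) The minimal polynomials of the $\theta_i$, weighted by their degrees, also describe $F_n(X)$. As in (\ref{transform}), their strict transforms are the minimal polynomials of the $\theta_i/t$. This is the presentation given in \cite{V14}.

2) $X_{\rm red}$ defines a cover of some degree $n'$, and $F_{n'}(X_{\rm red})=F_n(X)$.
\end{remark}

\section{Construction of local presentations.}\label{s5}

From now on schemes are of finite type over a perfect field $k$, so the base $V$ of a cover is smooth. To prove Theorem \ref{thA} it remains to produce covers, and to check that they are compatible with the \'etale topology.

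\begin{parrafo}\label{etale}
We use the \'etale local structure of quasi-finite morphisms \cite[Tag 02LK]{St}. Let $X\to V$ be of finite type, and let $x\in X$ be isolated in its fiber. Then the image of $x$ has an \'etale neighborhood $(V',v')$, with trivial residue extension, and $X\times_VV'$ has an open subscheme which is finite over $V'$ and has a single point over $v'$. That point maps to $x$, with trivial residue extension.
\end{parrafo}

\begin{lemma}\label{exist}
Let $X$ be equidimensional. Every point $\xi\in X$ has an \'etale neighborhood which is the scheme $\Spec(B)$ of an affine cover of degree $\mult_X(\xi)$.
\end{lemma}

\begin{proof}
Set $d=\dim X$, and assume first that $\xi$ is closed. Let $P$ be the maximal ideal of $\calo_{X,\xi}$. After a finite extension of $k$, which is \'etale, we may assume that $\xi$ is rational and that the graded ring of $P$ has a system of parameters of degree one (Noether normalization). Lift these to functions $t_1,\dots,t_d$ near $\xi$. By Nakayama's lemma, $P^{c+1}=\langle t_1,\dots,t_d\rangle P^c$ for large $c$.

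In particular $\xi$ is isolated in its fiber under the morphism $(t_1,\dots,t_d)$ to $\A^d$. By \ref{etale} we get an \'etale neighborhood $\Spec(B)$ of $\xi$, finite over a connected affine scheme $V$ which is \'etale over $\A^d$. Its components have dimension $d$, so they dominate $V$. Lemma \ref{sandwich}, applied at the distinguished point of $V$, shows that the degree is $\mult_X(\xi)$.

For arbitrary $\xi$, choose among the closed points of $\overline{\{\xi\}}$ one of least multiplicity $n$, and let $U\to X$ be the neighborhood just constructed for it. The image of $U$ is open, so $\xi$ has a preimage $\xi'$. The closed points of $\overline{\{\xi'\}}$ have multiplicity at least $n$, so they lie in $F_n(U)$. This set is closed by Remark \ref{closed}, hence it contains $\xi'$, and $\mult_X(\xi)=n$.
\end{proof}

\begin{lemma}\label{center}
Fix a cover of degree $n$ and an \'etale morphism $\varphi:W'\to W$. Let $Y'$ be a smooth closed subscheme of $X'=\varphi^{-1}(X)$ included in $F_n(X')$, and let $y\in Y'$. After an \'etale base change of $V$, and after replacing $W'$ by an \'etale neighborhood of $y$, we have $Y'=\varphi^{-1}(Y)$ for a smooth closed subscheme $Y\subset F_n(X)$.
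\end{lemma}

\begin{proof}
Set $x=\varphi(y)$ and $v=\delta(x)$. By Proposition \ref{key}, $\calo_{X,x}$ is finite over $\calo_{V,v}$, with the same residue field. So the strict henselizations satisfy
$$\calo^{sh}_{X',y}=\calo^{sh}_{X,x}=\calo_{X,x}\otimes_{\calo_{V,v}}\calo^{sh}_{V,v}.$$
Thus a finite set of equations of $Y'$ at $y$ is defined on $X$ after an \'etale base change of $V$. They define a closed subscheme $Y$, with $Y'=\varphi^{-1}(Y)$ on an \'etale neighborhood of $y$. Near $x$, the scheme $Y$ is smooth and included in $F_n(X)$. As $\delta$ is closed and $x$ is alone in its fiber, this holds everywhere after shrinking $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Take the cover given by Lemma \ref{exist}. We prove, by induction on $j$:

\smallskip
$(*)$ {\em Every point of $X_j\cup\bigcap_iH_i^{(j)}$ has an \'etale neighborhood in $W_j$ on which $X_j$ and the $H_i^{(j)}$ are pulled back, by an \'etale morphism, from a cover of degree $n$.}
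\smallskip

A smooth morphism is locally the composition of an \'etale morphism with a projection $W_j\times\A^s\to W_j$, and both preserve $(*)$. A blow up changes nothing outside its center. Near a point of the center it is, by Lemma \ref{center}, an \'etale pull-back of the blow up in Theorem \ref{blow}. So it also preserves $(*)$. The theorem follows from $(*)$ and Proposition \ref{key}.
\end{proof}

\begin{corollary}\label{global}
Let $X$ be equidimensional.
\begin{enumerate}
\item $\mult_X$ is upper semi-continuous, and is preserved by smooth morphisms.
\item If $\alpha:X_1\to X$ is the blow up at a smooth equimultiple center, then $\mult_{X_1}\leq\mult_X\circ\,\alpha$.
\item If $X$ is reduced, its smooth points are those of multiplicity one.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), apply Theorem \ref{thA} at each point of $X$, to the empty sequence, to a product with an affine space, and to one blow up. For (3), a reduced cover of degree one satisfies $S\subset B\subset K$, so $B=S$ by normality.
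\end{proof}

\section{From finite covers to equivariant resolution.}\label{s6}

In this section the characteristic is zero and $n\geq2$. We attach to each cover a marked ideal of the same dimension as $X$, and show that the resolutions of these marked ideals patch. We first state the result that we quote.

\begin{parrafo}{\em On marked ideals} (\cite[Section 2]{BM}).
A marked ideal $\I=(M,N,E,I,b)$ consists of a smooth variety $M$, a smooth closed subvariety $N$, an ordered simple normal crossings divisor $E$ on $M$ transverse to $N$, an ideal $I\subset\calo_N$, and an integer $b\geq1$. Set $\Sing\I=\{x\in N:\ord_xI\geq b\}$. There are three kinds of {\em test transformations}.

A) The blow up of $M$ at a smooth center included in $\Sing\I$ and having normal crossings with $E$. The ideal $I$ is pulled back and divided by the $b$-th power of the exceptional ideal.

B) The projection $M\times\A^1\to M$. All data are pulled back, and $M\times\{0\}$ is appended to $E$.

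C) The blow up of $M$ at the intersection of two members of $E$. The ideal $I$ is pulled back.

In A) and C), $N$ and $E$ are replaced by their strict transforms, and the exceptional divisor is appended to $E$. Two marked ideals with the same $(M,E)$ are {\em equivalent} if they admit the same sequences of test transformations. A {\em resolution} of $\I$ is a sequence of transformations of type A) after which $\Sing\I$ is empty.
\end{parrafo}

\begin{theorem}[{\cite[Theorem 1.3 and Corollary 1.4]{BM}, \cite[Theorem 1.3]{BMT}}]\label{marked}
A resolution can be assigned to every marked ideal so that:
\begin{enumerate}
\item its centers depend only on $(N,E|_N,I,b)$;
\item it commutes with smooth morphisms, and with isomorphisms of schemes which need not respect the ground fields;
\item equivalent marked ideals with the same $\dim N$ have the same resolution.
\end{enumerate}
\end{theorem}

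\begin{definition}\label{model}
Fix an affine cover of degree $n$. Replacing $T_i$ by $T_i+a_{i1}/n$, assume that $a_{i1}=0$ in (\ref{char}). Set
$$N=\{T_1=\dots=T_r=0\}\cong V,\qquad I=\langle a_{ij}^{\,n!/j}\rangle_{i,j}\subset\calo_N,$$
and let $E$ be the pull-back of a simple normal crossings divisor on $V$, possibly empty. We call $X$, together with $(W,N,E,I,n!)$, a {\em model}.

Let $X$ now be a closed subvariety of any smooth variety $W$. A marked ideal $\I=(W,N,E,I,n!)$ with $\dim N=\dim X$ is {\em adapted to $X$} if every point of $X\cup N$ has an \'etale neighborhood in $W$ on which $X$ and $\I$ are pulled back, by an \'etale morphism, from a model.
\end{definition}

\begin{lemma}\label{adapted}
If $\I$ is adapted to $X$, then $\Sing\I=F_n(X)$. It remains adapted after a smooth pull-back, and after any test transformation, where $X$ is replaced by its pull-back or its strict transform.
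\end{lemma}

\begin{proof}
Consider a model. At an $n$-fold point, (\ref{fiber}) and $a_{i1}=0$ give $n\overline\lambda_i=0$. So $F_n(X)\subset N$. At a point of $N$, $f_i$ has order $n$ if and only if each $a_{ij}$ has order at least $j$. Hence $\Sing\I=F_n(X)$ by Proposition \ref{key}.

Smooth pull-backs and transformations of type B) are treated as in the proof of Theorem \ref{thA}. For type A), Lemma \ref{center} reduces the claim to a model. The center lies in $N$, so no translation is needed in the proof of Theorem \ref{blow}(2). The strict transform of $N$ is covered by the charts given by $t\in J$, where it is $\{T'_1=\dots=T'_r=0\}$. By (\ref{transform}) the new coefficients are $a_{ij}/t^j$. They vanish for $j=1$, and they give the ideal $t^{-n!}I$. The new divisor $E$ is pulled back from $V_1$. So these charts are models.

A transformation of type C) of a model is the base change of $W$ by a blow up $V_1\to V$ at a smooth center of codimension two. The strict transform of $X$ is closed in $X\times_VV_1$, hence finite over $V_1$. Its components dominate $V_1$, and its generic fiber is unchanged. So it is a cover with the same polynomials $f_i$, and again its charts are models.
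\end{proof}

Let $\I$ be adapted to $X$, with $E=\emptyset$. By the lemma, the resolution of $\I$ induces a sequence $\R(\I)$ of blow ups of $X$, at smooth centers of $n$-fold points, after which no $n$-fold point remains. To patch these sequences we use disjoint unions of charts and a common affine embedding, two devices taken from \cite[Chapter 3]{K}.

\begin{lemma}\label{compare}
Let $\I$ and $\I'$ be adapted to $X\subset W$ and to $X'\subset W'$, with the same $n$ and with empty divisors. Let $Z\to X$ and $Z\to X'$ be smooth morphisms of $k$-varieties. Then $\R(\I)$ and $\R(\I')$ have the same pull-back to $Z$.
\end{lemma}

\begin{proof}
We may replace $Z$ by the disjoint union of the members of a finite affine open covering. Locally on $Z$, a smooth morphism $Z\to X$ is the base change of a smooth morphism to $W$ \cite[18.1.1]{EGA}, and likewise for $X'$. By Theorem \ref{marked}(2) and Lemma \ref{adapted}, we may therefore assume that $X=X'=Z$, and that there are closed immersions $\iota:W\to\A^a$ and $\iota':W'\to\A^{a'}$.

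Extend $\iota'|_X$ to a morphism $\psi:W\to\A^{a'}$, and $\iota|_X$ to $\psi':W'\to\A^a$. Then $(\iota,\psi)$ and $(\psi',\iota')$ are closed immersions of $W$ and $W'$ in $M=\A^{a+a'}$, and they agree on $X$. By Theorem \ref{marked}(1) we may take $M$ as the ambient variety of both marked ideals.

Consider a sequence of test transformations of $M$ admitted by both. It restricts to such sequences on the transforms of $W$ and of $W'$. By Lemma \ref{adapted}, the singular loci of the two transformed marked ideals are both equal to the set of $n$-fold points of the transform of $X$. So the two admit the same transformations at the next step. By induction they are equivalent, and Theorem \ref{marked}(3) applies.
\end{proof}

\begin{proposition}\label{lower}
To each variety $X$ with $\mult_X\leq n$ one can assign a sequence $\R_n(X)$ of blow ups at smooth centers of $n$-fold points, after which the multiplicity is everywhere less than $n$. The assignment commutes with smooth morphisms and with isomorphisms of schemes.
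\end{proposition}

\begin{proof}
By Lemma \ref{exist} there is an \'etale morphism $U\to X$, whose image contains $F_n(X)$, where $U$ is a finite disjoint union of affine covers of degree $n$. We may take the same $r$ for all of them. Definition \ref{model}, with $E=\emptyset$, gives a marked ideal $\I$ adapted to $U$.

The two projections $U\times_XU\to U$ are \'etale and surjective, and by Lemma \ref{compare} the two pull-backs of $\R(\I)$ agree step by step. So the centers descend, one after another, to smooth closed subschemes of the open images of $U_j=U\times_XX_j$ in $X_j$. Each center lies in $F_n(X_j)$, which is contained in that image and is closed in $X_j$ by Corollary \ref{global}. Hence the centers are closed in $X_j$, and they define $\R_n(X)$.

Let $X'\to X$ be smooth, and choose $U'\to X'$ in the same way. By Lemma \ref{compare}, $\R_n(X')$ and $\R_n(X)$ have the same pull-back to $U'\times_XU$. This scheme is \'etale over $X'$, and its image contains $F_n(X')$. So $\R_n(X')$ is the pull-back of $\R_n(X)$. The case $X'=X$ shows that the choice of $U$ and $\I$ is irrelevant.

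Finally, suppose that the scheme $X$ is a variety over two fields $k$ and $k'$. The ring of global functions on a connected component $X_c$ has a subfield $k_c$ containing all its subfields \cite[Lemma 4.1]{BMT}. It embeds in the residue field of a closed point, so it is finite over $k$ and over $k'$. Construct the covers of $X_c$ over $k_c$. Then the same $U$ and $\I$ serve for both ground fields, and the two sequences coincide by Theorem \ref{marked}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Let $n$ be the highest multiplicity of $X$, and apply $\R_n,\R_{n-1},\dots,\R_2$ in turn. By Corollary \ref{global}(3), the resulting variety $X_s$ is smooth, and all centers lie over $\Sing X$.

Let $\mathcal K\subset\calo_{X_s}$ be the product of the pull-backs of the ideals of these centers. It is invertible. Its zero set is the preimage of $\Sing X$, because $X_s\to X$ is a local isomorphism outside that zero set. Now resolve the marked ideal $(X_s,X_s,\emptyset,\mathcal K,1)$. The new centers are smooth, lie over $\Sing X$, and consist of points of multiplicity one. At the end, the pull-back of $\mathcal K$ is a monomial in the members of a simple normal crossings divisor. This proves (1) and (2). Both stages satisfy (3), by Proposition \ref{lower} and Theorem \ref{marked}(2).
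\end{proof}

\begin{remark}
If $X$ is not assumed to be reduced, blow it up at the centers assigned to $X_{\rm red}$. The reductions of the schemes $X_j$ so obtained form the resolution of $X_{\rm red}$. By Lemma \ref{exist} and Remark \ref{factors}, the level sets of $\mult_{X_j}$ and $\mult_{(X_j)_{\rm red}}$ through a point agree near that point. So $\mult_{X_j}$ is locally constant along each center, and the multiplicity of the last scheme is locally constant. This is the compatibility with reductions observed in \cite{V14}.
\end{remark}

\end{document}
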